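# Measuring the symmetry-protected signature of 3-body interactions with a size-independent number of queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charge-conserving evolution of $n$ qubits carries a phase $\Delta_3$ that 3-body interactions can shift and 2-body interactions cannot. The known schemes for measuring it use the evolution $\Omega(n)$ times. We show that the number of uses is governed by the size of the light cone, and not by $n$. On a chain in which influence spreads over at most $b$ sites, $24b+2$ parallel uses write $\Delta_3$ exactly onto one probe qubit. The resulting $O(b/\epsilon)$ uses for accuracy $\epsilon$ are optimal. In every other geometry with bounded light cones, the phase can again be written exactly with a number of uses independent of $n$, without access to the reversed evolution. For time-dependent short-range Hamiltonians acting for a fixed time, the count is polylogarithmic in $n$. On chains we also obtain an optimal scheme for the signature of $k$-body interactions.

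---

Whether an evolution was driven by pairwise forces alone cannot normally be decided from its inputs and outputs, because 2-qubit gates are universal. A conservation law changes this [1]. Let $n\ge3$ qubits evolve for a fixed time $T$ under an unknown Hamiltonian

$$
H(t)=H^{(2)}(t)+\sum_{i<j<k}a_{ijk}(t)\,Z_iZ_jZ_k ,\tag{1}
$$

where $H^{(2)}(t)$ is a sum of 2-qubit terms that commute with $\sum_jZ_j$. The resulting unitary $V$ is U(1)-invariant, so it has one block $V_m$ for each number $m$ of excitations. Write $\theta_m=\arg\det V_m$. Zhukas, Wang, Katz, Monroe and Marvian [2] showed that

$$
\Delta_3\equiv\theta_{n-1}-\theta_1-(n-2)(\theta_n-\theta_0)=-8\int_0^T\!dt\sum_{i<j<k}a_{ijk}(t)\pmod{2\pi}.\tag{2}
$$

They measured this phase with trapped ions, reconstructing $V_1$ and $V_{n-1}$ from $O(n^2)$ measurement settings. Liu, Hulse and Marvian [3] introduced analogous phases $\Delta_k$ for $k$-body interactions, which involve blocks of dimension of order $n^{\lfloor k/2\rfloor}$.

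Call one use of $V$ a *query*. An antisymmetric state acquires the determinant of an $n\times n$ unitary in $n$ queries [4], which brings the cost of estimating $\Delta_3$ to accuracy $\epsilon$ down to $O(n/\epsilon)$. For unrestricted dynamics the linear growth is unavoidable, since arbitrarily deep 2-body circuits reproduce all moments of order below $2(n-1)$ of a random U(1)-invariant unitary [3,5]. Existing methods for local dynamics do not remove the dependence on $n$ in this setting. The shallow-circuit learning algorithms of Ref. [6] use polynomially many queries unless the gates come from a known finite set. Hamiltonian locality tests [7] require a static Hamiltonian and an adjustable evolution time.

**A no-go theorem--** In an extended system, influence travels only a limited distance during the time $T$. Does this make the existing measurements of $\Delta_3$ cheap? It does not.

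**Theorem 1:** *Let $0<\epsilon\le\pi$. Suppose every query is made on a superposition of states with at most $m_0$ excitations or at most $m_0$ holes. Then distinguishing $\Delta_3=0$ from $\Delta_3=\epsilon$ with probability $2/3$ takes at least $2(n-2)/(3m_0\epsilon)$ queries. This holds even if $H$ is static, diagonal, and couples only consecutive qubits of a chain.*

The proof is in Methods. The theorem covers the two efficient schemes of Ref. [2], which have $m_0=1$ and $m_0=3$, and the antisymmetric-state method, which has $m_0=1$.

A size-independent scheme must therefore work at a finite density of excitations. In this article we construct one. Each query transports many well-separated excitations, and known operations assemble the outputs into a completely filled band of fermions. The phase of this band is the required determinant.

## Main results

**A query count set by the light cone--** We allow ancillas and arbitrary known operations between queries. Unless stated otherwise, we assume no access to $V^\dagger$, to controlled-$V$, or to other evolution times. A scheme is *parallel* if all its queries act simultaneously on different registers.

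Divide the qubits into *cells* of at most $b$ qubits, with a known symmetric relation specifying which cells are neighbors. For a union of cells $X$, let $X^+$ be $X$ together with all neighboring cells. Assume that $C^+$ contains at most $g$ cells for every cell $C$. We say that $V$ has a *$(b,g)$ light cone* if

$$
O\text{ supported on }C\quad\Longrightarrow\quad VOV^\dagger\text{ supported on }C^+ .\tag{3}
$$

For example:

- An evolution of range $r$ on a $D$-dimensional lattice has $b=r^D$ and $g=3^D$.
- A depth-$\tau$ circuit of unknown 3-qubit gates, in any known layout, has $b=1$ and $g\le2\cdot3^\tau$.
- Every $V$ satisfies Eq. (3) with a single cell, $b=n$.

We speak of a *chain* if the cells form a row and only consecutive cells are neighbors. A ring can be folded into a chain by doubling $b$.

A scheme *imprints* a phase $\phi(V)$ if it acts on a probe qubit and a blank workspace as

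$$
(\alpha|0\rangle+\beta|1\rangle)\,|0\cdots0\rangle\ \longmapsto\ (\alpha|0\rangle+\beta e^{i\phi(V)}|1\rangle)\,|\eta_V\rangle .\tag{4}
$$

The leftover state $|\eta_V\rangle$ may depend on $V$, but it is not entangled with the probe. The probe thus shows a Ramsey fringe of unit contrast.

**Theorem 2:** *Let $V$ be any U(1)-invariant unitary with a $(b,g)$ light cone. For every $n$, the phase $\Delta_3$ can be imprinted exactly with*

*(a) $24b+2$ parallel queries and $n\,\mathrm{poly}(b)$ elementary gates, on a chain;*

*(b) $O(g^{11}b^3)$ queries, in any geometry;*

*(c) $O(g^7b)$ queries, in any geometry, if $V^\dagger$ may also be queried.*

Standard phase estimation [8] finds $\Delta_3$ to accuracy $\epsilon$, with probability at least $0.9$, from $O(1/\epsilon)$ imprints. The probes serve only as controls, so these imprints can run simultaneously. In particular, for constant-depth circuits of known layout, **$O(1/\epsilon)$ queries suffice, whatever the number of qubits.**

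**The measurement scheme--** Let $U=e^{-i\theta_0}V_1$ be the single-excitation propagator. Let $U^{\rm h}$ be the same matrix for the spin-flipped evolution $\sigma_x^{\otimes n}V\sigma_x^{\otimes n}$. Following Ref. [2], we write

$$
\Delta_3=\arg\det U^{\rm h}-\arg\det U+2(\theta_n-\theta_0).\tag{5}
$$

The last term costs two queries on GHZ states. The problem is to imprint $\arg\det U$.

Fill a region $X$ with excitations in an antisymmetric state, one per register, and query each register. The output is the Slater determinant

$$
\omega(X)=\bigwedge_{x\in X}Ue_x ,\tag{6}
$$

where $e_x$ denotes an excitation at site $x$. Distant regions can share the same queries. The difficulty is that excitations leak across the boundary of $X$. This leaves an unknown state at every boundary, which would dephase the probe.

On a chain, we arrange for both branches of the probe to leave the *same* boundary states. Group the cells in pairs, forming blocks $B_1,B_2,\dots$. In branch $|0\rangle$ we fill each block $B_j$. In branch $|1\rangle$ we fill each of the overlapping intervals $B_j\cup B_{j+1}$. Both families have one left end and one right end at every cut, but the second covers the chain twice. We prove that a fixed rearrangement of qubits, together with bit flips, gives

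$$
\bigotimes_j\omega(B_j\cup B_{j+1})\ \longmapsto\ \det U\ \bigotimes_j\omega(B_j).\tag{7}
$$

The proof uses the structure of one-dimensional banded unitaries known from index theory [9,10]. The counting of overlapping intervals resembles Kikuchi's cluster method [11].

In higher dimensions the boundary of a region is connected, and this cancellation is unavailable. There we move a Fermi sea from input modes to output modes cell by cell, using the doubling idea of Ref. [12]. Each move requires undoing $U$ locally. We do this with forward queries by exact isometry inversion [13,14], applied to many small regions at once.

**Optimality--** The dependence on the light cone cannot be removed.

**Theorem 3:** *Suppose some cell has $b\ge4$ qubits, and let $0<\epsilon\le\pi$. Distinguishing $\Delta_3=0$ from $\Delta_3=\epsilon$ with probability $2/3$, for all U(1)-invariant $V$ obeying Eq. (3), takes at least $b/(3\epsilon)$ queries. If $V$ is also promised to arise from Eq. (1), it takes at least*

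$$
\min\Big\{\frac{2b}{3\epsilon},\ \frac{b(b-1)}{6\pi}\Big\}
$$

*queries. Both bounds hold even with inverse and controlled queries.*

Measuring $\Delta_3$ on a chain therefore has query complexity $\Theta(b/\epsilon)$. The same is true on every lattice of fixed dimension when $V^\dagger$ is available. Under the additional promise of Eq. (1), the bounds still match for $\epsilon=\Omega(1/b)$.

**Continuous time evolution--** Hamiltonian dynamics has exponential tails outside its light cone. These cost only logarithmic factors.

**Corollary 4:** *Let the qubits fill a box in $\mathbb Z^D$, and let $H(t)=\sum_Sh_S(t)$ be a sum of U(1)-invariant terms of diameter at most $r_0$. Assume $\sum_{S\ni x}\|h_S(t)\|\le\lambda$ for all $x$ and $t$. For $0<\epsilon\le1$, set*

$$
s=\lambda T+\log(n/\epsilon).
$$

*Then $\Delta_3$ can be estimated to accuracy $\epsilon$, with probability at least $2/3$, from $O(s/\epsilon)$ parallel queries if $D=1$, and from $O(s^{3D}/\epsilon)$ queries in general. The constants depend only on $D$ and $r_0$.*

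At fixed time and accuracy, this is exponentially fewer queries than any scheme covered by Theorem 1 with constant $m_0$.

**Measuring $\Delta_k$--** The phase $\Delta_k$ of Ref. [3] vanishes for $(k-1)$-body Hamiltonians. Adding a term $a(t)Z_{i_1}\cdots Z_{i_k}$ shifts it by $-2^k\int a\,dt$. Call $V$ a *brickwork* if it consists of two staggered layers of U(1)-invariant unitaries, each acting on two consecutive cells of a chain. Every depth-$\tau$ circuit of invariant gates on at most $k$ consecutive qubits is a brickwork with $b=O(k\tau)$.

**Theorem 5:** *Fix $k\ge3$. For brickworks on $n\ge k$ qubits, $\Delta_k$ can be imprinted exactly with $O(b^{\lfloor k/2\rfloor})$ parallel queries. If some cell has $b\ge k$ qubits, distinguishing $\Delta_k=0$ from $\Delta_k=\epsilon$ with probability $2/3$, for all brickworks, takes at least $\binom b{\lfloor k/2\rfloor}/(3\epsilon)$ queries.*

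Thus the scale $n^{\lfloor k/2\rfloor}$ is replaced by $b^{\lfloor k/2\rfloor}$, and this is optimal.

## Discussion

The signature of 3-body interactions can be read out with a number of queries that depends only on how far the dynamics spreads. This cannot be achieved by examining a small patch of the system. To see why, let $Y_j=e^{-i\alpha Z_jZ_{j+1}Z_{j+2}}$. All blocks of $Y_jY_{j+1}^\dagger$ have determinant one, so it is a 2-body circuit on four qubits [1]. By telescoping, $Y_iY_j^\dagger$ is a 2-body circuit whose depth is bounded independently of $|i-j|$. Near site $i$ it acts exactly as the 3-body gate $Y_i$. The signature is therefore global even for shallow circuits.

Our results are theoretical and assume exact symmetry and noiseless control. They save uses of the unknown evolution at the price of quantum memory and entangling operations. The chain scheme, for example, queries $O(b)$ registers of $n$ qubits each, so for a handful of qubits the method of Ref. [2] remains simpler. Two questions remain open. Without $V^\dagger$, the optimal dependence on $b$ in two or more dimensions lies between $b$ and $b^3$. For $k>3$, we have proved independence of $n$ only on chains.

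## Methods

## I. Imprinting the determinant of a local evolution

### A. Review: determinant phases and Slater determinants

The first equality in Eq. (2) defines $\Delta_3$ for every U(1)-invariant unitary. We use three elementary properties.

1. It is additive under products, because determinants multiply.
2. It is unchanged by adding an idle qubit. This follows by substituting $\theta_m\to\theta_m+\theta_{m-1}$ and $n\to n+1$.
3. As a distance on the circle,
$$
|\Delta_3(V)-\Delta_3(V')|\le2\pi n\,\|V-V'\|.\tag{8}
$$
Indeed, $\Delta_3(V^\dagger V')$ is a signed sum of $4n-4$ eigenphases, each of size at most $\frac\pi2\|V-V'\|$.

We also use semi-universality [1]: a U(1)-invariant unitary whose blocks all have determinant one is a product of U(1)-invariant 2-qubit gates.

Imprinted phases add under composition, and exchanging the two probe states reverses their sign. One query imprints $\theta_n-\theta_0$: apply CNOTs from the probe to $n$ blank qubits, query them, and undo the CNOTs. The spin-flipped evolution has the same light cone as $V$. By Eq. (5), **a scheme that imprints $\arg\det U$ with $N$ queries imprints $\Delta_3$ with $2N+2$ queries.**

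For a set of sites $X$, let $\mathbb C^X=\mathrm{span}\{e_x:x\in X\}$, and let $\Lambda(\mathbb C^X)$ be its fermionic Fock space. A basis vector $e_{x_1}\wedge\cdots\wedge e_{x_m}$ with $x_1<\cdots<x_m$ can be stored in two ways:

- In *occupation form*, it is a bit string on $|X|$ qubits.
- In *tensor form*, it is a normalized antisymmetric state of $m$ single-excitation registers.

A known circuit with $\mathrm{poly}(|X|)$ gates converts the first form into the second [15]. It replaces the string by a sorted list, applies a signed uniform superposition of permutations, and erases the permutation by reading it from the permuted list.

A single-particle map $A$ acts on Fock space as $\Gamma(A)(v_1\wedge\cdots\wedge v_m)=Av_1\wedge\cdots\wedge Av_m$. In tensor form this is $A^{\otimes m}$.

### B. Many local queries in one

The inverse $V^\dagger$ also obeys Eq. (3). If $O$ and $O'$ act on distinct cells that are not neighbors, then $[V^\dagger OV,O']=V^\dagger[O,VO'V^\dagger]V=0$.

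Queries are never controlled, so replacing $V$ by $e^{-i\theta_0}V$ changes only a global phase. From now on we assume $V|\mathbf0\rangle=|\mathbf0\rangle$, where $|\mathbf 0\rangle$ is the vacuum.

**Lemma 6.** *On states that are vacuum outside a union of cells $X$, the unitary $V$ acts as an isometry $J_X$ from the qubits of $X$ to those of $X^+$, leaving vacuum elsewhere. If $X_1^+,\dots,X_q^+$ are disjoint, then on states that are vacuum outside $\bigcup_iX_i$ it acts as $\bigotimes_iJ_{X_i}$.*

*Proof.* Such states are spanned by the vectors $\prod_iO_i|\mathbf0\rangle$ with $O_i$ supported on $X_i$. We have

$$
V\prod_iO_i|\mathbf0\rangle=\prod_i(VO_iV^\dagger)|\mathbf0\rangle ,
$$

and the $i$th factor on the right acts only on $X_i^+$. The case $q=1$ defines $J_X$, and the general case gives the tensor product. ∎

In particular,

$$
U\mathbb C^X\subseteq\mathbb C^{X^+},\qquad U^\dagger\mathbb C^X\subseteq\mathbb C^{X^+}.\tag{9}
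$$

On states with at most one excitation, $J_X$ acts as $1\oplus U|_{\mathbb C^X}$.

### C. Chains: proof of Theorem 2(a)

Label the cells $C_1,\dots,C_{2M}$, adding an empty cell if necessary, and order the sites along the chain. Cells with other labels are empty. Define the blocks and the *windows*

$$
B_j=C_{2j-1}\cup C_{2j},\qquad W_j=C_{2j}\cup C_{2j+1}.
$$

The window $W_j$ straddles the cut between $B_j$ and $B_{j+1}$. The windows $W_0,\dots,W_M$ partition the chain.

Let $\mathcal S_i=\mathbb C^{C_1\cup\cdots\cup C_i}$. Equation (9) gives $\mathcal S_{2j-1}\subseteq U\mathcal S_{2j}\subseteq\mathcal S_{2j+1}$. Hence

$$
U\mathcal S_{2j}=\mathcal S_{2j-1}\oplus\mathcal L_j
$$

for some subspace $\mathcal L_j\subseteq\mathbb C^{W_j}$. Let $\mathcal R_j$ be its orthogonal complement in $\mathbb C^{W_j}$, and note that $\mathcal L_0=\mathcal R_M=0$. Taking the complement of $U\mathcal S_{2j-2}$ in $U\mathcal S_{2j}$, we find

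$$
U\mathbb C^{B_j}=\mathcal R_{j-1}\oplus\mathcal L_j .\tag{10}
$$

Let $f_j$ be the completely filled state of $W_j$. Choose normalized Slater determinants $l_j$ and $r_j$ that fill $\mathcal L_j$ and $\mathcal R_j$, with phases such that $l_j\wedge r_j=f_j$. Take $l_0$ and $r_M$ to be the vacuum. By Eq. (10) there are phase factors $\xi_j$ with

$$
\omega(B_j)=\xi_j\ r_{j-1}\wedge l_j,\qquad j=1,\dots,M.\tag{11}
$$

The wedge product of all the left sides is $\det U$ times the filled state of the chain. That of the right sides is $\prod_j\xi_j$ times the same state. Therefore

$$
\det U=\prod_{j=1}^M\xi_j .\tag{12}
$$

Taking only two consecutive factors gives

$$
\omega(B_j\cup B_{j+1})=\xi_j\xi_{j+1}\ r_{j-1}\wedge f_j\wedge l_{j+1},\qquad j=0,\dots,M,\tag{13}
$$

where $\xi_0=\xi_{M+1}=1$ and the factors $r_{-1}$ and $l_{M+1}$ are absent.

The factors in Eqs. (11) and (13) lie in consecutive windows. In occupation form, their wedge products are therefore ordinary tensor products, with no signs. Using Eq. (12),

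$$
\begin{aligned}
\bigotimes_{j=1}^M\omega(B_j)&=\det U\ \bigotimes_{j=1}^M\,(r_{j-1}\otimes l_j),\\
\bigotimes_{j=0}^M\omega(B_j\cup B_{j+1})&=(\det U)^2\ \bigotimes_{j=0}^M\,(r_{j-1}\otimes f_j\otimes l_{j+1}).
\end{aligned}\tag{14}
$$

Each line contains every one of the states $r_0,\dots,r_{M-1},l_1,\dots,l_M$ exactly once, on known qubits. The remaining factors $f_j$ are strings of ones. Flip these strings to zeros and permute the qubits. The second line then becomes $\det U$ times the first, padded with blank qubits. This proves Eq. (7).

It remains to count queries. The set $(B_j\cup B_{j+1})^+$ lies in $W_{j-1}\cup W_j\cup W_{j+1}$, so these sets are disjoint for $j$ in one residue class modulo 3. Assign $4b$ registers of $n$ qubits to each class. The scheme has three steps.

1. For every $j$, prepare $\bigwedge_{x\in X}e_x$ in tensor form across the registers of its class, with $X=B_j$ in branch $|0\rangle$ and $X=B_j\cup B_{j+1}$ in branch $|1\rangle$.
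2. Query all $12b$ registers. By Lemma 6, each prepared state becomes $\omega(X)$.
3. Controlled on the probe, convert to occupation form. In branch $|1\rangle$, apply the flips and the permutation.

This imprints $\arg\det U$ with $12b$ parallel queries, and hence $\Delta_3$ with $24b+2$. Each of the $O(n)$ intervals requires $\mathrm{poly}(b)$ gates. ∎

### D. Arbitrary geometry: proof of Theorem 2(b) and (c)

We need the following known consequence of the unitary reversal algorithm of Chen et al. [13] and the conversion to isometries of Yoshida, Soeda and Murao [14]. Appendix A gives a direct proof.

**Lemma 7.** *Let $J$ be an unknown isometry from $\mathbb C^d$, $d\ge2$, into a finite-dimensional space. A fixed circuit with at most $2d^2$ calls to $J$ maps $J\psi$ to $\psi\otimes\eta_J$ for every $\psi$, where $\eta_J$ does not depend on $\psi$.*

Take two copies of the modes, $\mathfrak h=\mathbb C^n_{\rm in}\oplus\mathbb C^n_{\rm out}$, and store $\Lambda(\mathfrak h)$ in $2n$ ancilla qubits. Let $S_C$ exchange the in and out modes of a cell $C$, and define

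$$
R_C=(I\oplus U)\,S_C\,(I\oplus U^\dagger).\tag{15}
$$

This unitary exchanges $e_x^{\rm in}$ with $(Ue_x)^{\rm out}$ for $x\in C$, and fixes all vectors orthogonal to these. By Eq. (9), it acts nontrivially only on

$$
\mathfrak h_C=\mathbb C^C_{\rm in}\oplus\mathbb C^{C^+}_{\rm out},\qquad\dim\mathfrak h_C\le2gb .
$$

The $R_C$ commute, and $R=\prod_CR_C$ sends every $e_x^{\rm in}$ to $(Ue_x)^{\rm out}$. Thus $\Gamma(R)$ fixes the vacuum, while

$$
\Gamma(R)\,|\text{full}\rangle_{\rm in}|\text{empty}\rangle_{\rm out}=\det U\ |\text{empty}\rangle_{\rm in}|\text{full}\rangle_{\rm out}.\tag{16}
$$

To imprint $\arg\det U$, we fill the in modes conditioned on the probe, apply $\Gamma(R)$ unconditionally, and empty the out modes conditioned on the probe. It suffices to implement $\Gamma(R)$ with a leftover state that does not depend on its input. We do so in three stages.

*One particle.* Store a state of $\mathbb C\oplus\mathfrak h_C$ in an in-register and an out-register that together contain at most one excitation. Let

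$$
J=1\oplus U|_{\mathbb C^{C^{++}}},\qquad d=1+|C^{++}|\le2g^2b .
$$

Since $U^\dagger\mathbb C^{C^+}\subseteq\mathbb C^{C^{++}}$, the state space $\mathbb C\oplus\mathbb C^{C^+}$ of the out-register lies in the range of $J$. Lemma 7 therefore applies $1\oplus U^\dagger$ to this register. By linearity, this remains true when the register is entangled with others. Next swap the qubits of $C$ between the two registers, and call $J$ once on the out-register. By Eq. (15), we have applied $1\oplus R_C$. The cost is at most $2d^2+1\le9g^4b^2$ calls, and the leftover state is $\eta_J$ for every input, including the vacuum.

*One cell.* Convert $\Lambda(\mathfrak h_C)$ to tensor form, using $\dim\mathfrak h_C$ slots with state space $\mathbb C\oplus\mathfrak h_C$. An $m$-particle component occupies the first $m$ slots and leaves the others empty. Apply $1\oplus R_C$ to every slot, whether occupied or not, and convert back. This implements $\Gamma(R_C)$ with at most $18g^5b^3$ calls to $J$. The leftover state is a fixed tensor power of $\eta_J$.

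*All cells.* A call to $J$ affects only $C^{+++}$. At most $g^6$ cells, including $C$, lie within six steps of $C$. A greedy coloring with $g^6$ colors therefore makes the sets $C^{+++}$ disjoint within each color.

For one color, a known signed reordering of modes identifies $\Lambda(\mathfrak h)$ with the tensor product of the spaces $\Lambda(\mathfrak h_C)$ and the Fock space of the remaining modes. Under this identification, $\Gamma(\prod R_C)$ becomes $\bigotimes\Gamma(R_C)\otimes I$. Run the circuits for these cells in step, with finished cells submitting the vacuum. By Lemma 6, one query to $V$ supplies one call to every circuit.

Processing the colors in turn implements $\Gamma(R)$ with at most $18g^{11}b^3$ queries. This proves (b).

If $V^\dagger$ is available, Lemma 6 for $V^\dagger$ supplies $1\oplus U^\dagger$ in one call. Each slot then takes two calls, and the total is at most $4g^7b$. This proves (c). ∎

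### E. Lower bounds: proofs of Theorems 1 and 3

We use the hybrid argument [16]. Defer all measurements, and compare a run on $V$ with a run on the identity. Suppose that $\|(V-I)\psi\|\le\delta$ for every state $\psi$ queried in the identity run. Replacing the $N$ queries one at a time shows that the final states differ by at most $N\delta$. Success probability $2/3$ requires trace distance at least $1/3$, so

$$
N\ge\frac1{3\delta}.\tag{17}
$$

With $\delta=\|V-I\|$, the bound also covers inverse and controlled queries.

For Theorem 1, take

$$
H=\frac{\epsilon}{8(n-2)T}\sum_{j=1}^{n-2}Z_j\,(I-Z_{j+1}Z_{j+2}).
$$

Equation (2) gives $\Delta_3=\epsilon$. On a basis state with at most $m_0$ excitations or at most $m_0$ holes, at most $2m_0$ terms of the sum are nonzero, and each equals $\pm2$. We may therefore use $\delta=m_0\epsilon/[2(n-2)]$ in Eq. (17). ∎

For Theorem 3, let $V$ act only on the cell with $b$ qubits. It then obeys Eq. (3), and $\Delta_3$ can be computed on that cell alone. Let $\Pi_m$ project onto the $m$-excitation sector of the cell. The unitary $V=e^{i\epsilon\Pi_{b-1}/b}$ has $\Delta_3=\epsilon$ and $\|V-I\|\le\epsilon/b$. This gives the first bound.

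For the second, consider $Y=\exp[-\frac{i\epsilon}8Z_1(I-Z_2Z_3)]$ on the cell. Its determinant phases $\theta_m\in(-\pi,\pi]$ satisfy $\theta_0=\theta_b=0$ and $\theta_{b-1}=-\theta_1=\epsilon/2$. Define

$$
V=\sum_{m=0}^b\exp\Big[i\theta_m\Big/\binom bm\Big]\,\Pi_m .
$$

All blocks of $VY^\dagger$ have determinant one. By semi-universality, $V$ is $Y$ followed by 2-body gates, so it arises from Eq. (1) and has $\Delta_3=\epsilon$. Moreover,

$$
\|V-I\|\le\max\Big\{\frac{\epsilon}{2b},\ \pi\Big/\binom b2\Big\}.
$$

Equation (17) completes the proof. ∎

## References

[1] I. Marvian, *Restrictions on realizable unitary operations imposed by symmetry and locality*, Nat. Phys. **18**, 283 (2022).

[2] L. A. Zhukas, Q. Wang, O. Katz, C. Monroe and I. Marvian, *Observation of the symmetry-protected signature of 3-body interactions*, arXiv:2408.10475.

[3] H. Liu, A. Hulse and I. Marvian, *Unitary designs from random symmetric quantum circuits*, arXiv:2408.14463.

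[4] J. Agerskov and K. Splittorff, *Quantum determinant estimation*, arXiv:2504.07497.

[5] Y. Mitsuhashi, R. Suzuki, T. Soejima and N. Yoshioka, *Unitary designs of symmetric local random circuits*, arXiv:2408.13472.

[6] H.-Y. Huang et al., *Learning shallow quantum circuits*, arXiv:2401.10095.

[7] A. Bluhm, M. C. Caro and A. Oufkir, *Hamiltonian property testing*, arXiv:2403.02968.

[8] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge, 2000), Sec. 5.2.

[9] A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix C.

[10] D. Gross, V. Nesme, H. Vogts and R. F. Werner, Commun. Math. Phys. **310**, 419 (2012).

[11] R. Kikuchi, Phys. Rev. **81**, 988 (1951).

[12] P. Arrighi, V. Nesme and R. Werner, J. Comput. Syst. Sci. **77**, 372 (2011).

[13] Y.-A. Chen, Y. Mo, Y. Liu, L. Zhang and X. Wang, *Quantum algorithm for reversing unknown unitary evolutions*, arXiv:2403.04704.

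[14] S. Yoshida, A. Soeda and M. Murao, *Universal adjointation of isometry operations using conversion of quantum supermaps*, arXiv:2401.10137.

[15] D. S. Abrams and S. Lloyd, Phys. Rev. Lett. **79**, 2586 (1997).

[16] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).

[17] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

[18] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006); J. Haah, M. B. Hastings, R. Kothari and G. H. Low, arXiv:1801.03922.

---

# Supplementary Material

## Appendix A: Undoing an unknown isometry (Proof of Lemma 7)

The argument adapts the amplitude amplification of Ref. [13]. Identify $\mathbb C^d$ with a subspace of the output space. Take $d+1$ slots and divide them into groups 1, 2 and 3, of sizes $1$, $d-1$ and $1$. Subscripts on $J$ indicate the groups to whose slots it has been applied.

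Let $A$ be the normalized antisymmetric state in $(\mathbb C^d)^{\otimes d}$, and let $\Omega=J^{\otimes d}A$. Let $P$ and $Q$ project onto the antisymmetric states of groups (1,2) and (2,3), respectively.

For a unit vector $\psi$, put $u=\psi_1\otimes A_{23}$. Exchanging the first and last slots gives $v=\pm A_{12}\otimes\psi_3$. The one-slot marginal of $A$ is $I/d$, so

$$
Qu=u,\qquad Pv=v,\qquad Pu=v/d,\qquad Qv=u/d .
$$

Set $\vartheta=\arcsin(1/d)$, and define unit vectors $v^\perp$ and $u^\perp$ by

$$
u=\sin\vartheta\,v+\cos\vartheta\,v^\perp,\qquad u^\perp=\cos\vartheta\,v-\sin\vartheta\,v^\perp .\tag{A1}
$$

Then $Pv^\perp=0$ and $Qu^\perp=0$. Since $[P,Q]u=\sin\vartheta\cos\vartheta\,u^\perp$, the unitaries $e^{t[P,Q]}$ realize every rotation of this real plane, with angles independent of $\psi$. They are combinations of slot permutations, so they commute with $J_{123}$.

Given $J\psi$, append $A$ and call $J$ on group 2. The result is

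$$
J_{12}\,(\sin\varphi\,v+\cos\varphi\,v^\perp)\tag{A2}
$$

with $\varphi=\vartheta$. In each subsequent round, record the value of $P$ coherently in a flag, and prepare a spare register in the state $A$.

- If $P=1$, groups (1,2) hold $\Omega$. Swap them with the spare register, which leaves $v$. Rotate $v$ to $u^\perp$ and call $J$ on group 1, obtaining $J_1u^\perp$.
- If $P=0$, call $J$ on group 3. Rotate $J_{123}v^\perp$ to $J_{123}u=J\psi\otimes\Omega$. Swap groups (2,3) with the spare register, obtaining $J_1u$.

A controlled swap lets one call serve both branches. In both, the spare register ends in the state $\Omega$, so it factors out. The branches now have $Q=0$ and $Q=1$, respectively, and this erases the flag. Finally, call $J$ on group 2. By Eq. (A1), we recover Eq. (A2) with $\varphi$ replaced by $\varphi+\vartheta$. The round has used $d$ calls.

To arrive exactly at $\pi/2$, multiply the $P=1$ branch of the first round by $e^{i\chi}$. The resulting amplitude of $v$ has modulus $\sin2\vartheta\,|\cos(\chi/2)|$. Its known phase relative to $v^\perp$ can be removed using $P$. The first round can thus reach any angle in $[0,2\vartheta]$.

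Let $q=\lceil\pi/(2\vartheta)\rceil\le2d$, and choose this angle to be $\pi/2-(q-2)\vartheta$. After $q-2$ further rounds the state is $J_{12}v=\pm\Omega\otimes\psi$. The total number of calls is $qd-1\le2d^2$. ∎

## Appendix B: Hamiltonian evolutions (Proof of Corollary 4)

We approximate $V$ by an invariant unitary with a strict light cone, in the manner of Ref. [18]. Let $G(t)$, $t\le T$, be the evolution under any subset of the terms of $H$. Let $\mathcal E_{S,\ell}$ be the normalized partial trace over the qubits farther than $\ell$ from $S$. The Lieb–Robinson bound [17] states that

$$
\big\|G^\dagger h_SG-\mathcal E_{S,\ell}(G^\dagger h_SG)\big\|\le c_1\|h_S\|\,e^{c_2\lambda T-c_3\ell},\tag{B1}
$$

with positive constants depending only on $D$ and $r_0$. The map $\mathcal E_{S,\ell}$ preserves Hermiticity and U(1) invariance.

Tile the lattice with cubes of side $2(\ell+r_0)$, and give them $2^D$ colors according to the parities of their coordinates. Cubes of one color remain disjoint when enlarged by $\ell+r_0$. Assign each term to a cube that meets its support. Let $H_c$ be the sum of the terms of color $c$, and let $G_c(t)$ be the evolution under $H_1+\cdots+H_c$, with $G_0=I$.

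Then $V=(G_0^\dagger G_1)(G_1^\dagger G_2)\cdots(G_{2^D-1}^\dagger G_{2^D})$ at time $T$. The $c$th factor is generated by $G_{c-1}^\dagger H_cG_{c-1}$. Truncate each term of this generator using Eq. (B1). The factor becomes a tensor product of invariant unitaries on the enlarged cubes.

The product $V'$ of the truncated factors has range at most $2^{D+2}(\ell+r_0)$. It therefore has a light cone with $g=3^D$ and $b=O(\ell^D)$, where also $b\le n$. Since $\sum_S\|h_S\|\le n\lambda$, Duhamel's formula gives

$$
\delta\equiv\|V-V'\|\le c_1n\lambda T\,e^{c_2\lambda T-c_3\ell}.
$$

Use the scheme of Theorem 2 for this light cone, with accuracy $\epsilon/2$ and success probability $0.9$. It makes $N=O(n^3/\epsilon)$ queries for any $\ell$. Running it on $V$ instead of $V'$ changes the probability of any event by at most $N\delta$. By Eq. (8), the two values of $\Delta_3$ differ by at most $2\pi n\delta$.

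A choice $\ell=O(s)$ makes $N\delta\le0.1$ and $2\pi n\delta\le\epsilon/2$. Substituting $b=O(s^D)$ in Theorem 2(a) and (b) gives the stated counts. ∎

## Appendix C: The phase $\Delta_k$ on a chain (Proof of Theorem 5)

### 1. Reduction to Taylor coefficients

Use the real representatives $\theta_m=-\int_0^T\mathrm{Tr}[H(t)\Pi_m]\,dt$, where $\Pi_m$ projects onto $m$ excitations. With $\rho_p=\mathrm{diag}(1-p,p)$, define

$$
L(p)=\sum_mp^m(1-p)^{n-m}\theta_m=-\int_0^Tdt\ \mathrm{Tr}\big[H(t)\rho_p^{\otimes n}\big].
$$

An $l$-body term contributes a polynomial of degree at most $l$, and $Z^{\otimes k}$ has expectation value $(1-2p)^k$. Set

$$
\Delta_k=(-1)^k\sum_{p=0,1}\mathrm{Res}\ \frac{L(p)}{p^{\lfloor k/2\rfloor+1}(p-1)^{\lceil k/2\rceil}} .\tag{C1}
$$

If $\deg L\le k$, the sum of residues is the coefficient of $p^k$. This gives the properties quoted in the main text. Equation (C1) is an integer combination of the $\theta_m$. It reduces to Eq. (2) for $k=3$, and agrees up to sign with the phase of Ref. [3].

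Evaluating the residues expresses $\Delta_k$ through the Taylor coefficients of $L$ at $0$ and $1$, of orders at most $\lfloor k/2\rfloor$. Their weights are integers that depend only on $k$. The terms of order zero form a multiple of $\theta_n-\theta_0$, because a constant $L$ contributes nothing. Flipping all spins exchanges $p$ and $1-p$. It therefore suffices to imprint the coefficient of $p^j$, for each fixed $j\ge1$, with $O(b^j)$ parallel queries.

For an invertible U(1)-invariant operator $A$ on $\nu$ qubits, define

$$
\gamma(A)=\prod_{m=0}^{\nu}(\det A_m)^{c_m(\nu)},\qquad c_m(\nu)=[p^j]\ p^m(1-p)^{\nu-m},\tag{C2}
$$

where $[p^j]$ extracts the coefficient of $p^j$. The phase to be imprinted is $\arg\gamma(V)$.

The function $\gamma$ is multiplicative. It is unchanged by an idle qubit, because $(A\otimes I)_m=A_m\oplus A_{m-1}$ and $c_m(\nu+1)+c_{m+1}(\nu+1)=c_m(\nu)$. Hence it is also multiplicative under tensor products, and equals one on scalars.

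### 2. Cancellation of the boundaries

With the blocks and windows of Sec. I C, a brickwork has the form

$$
V=\Big(\bigotimes_{i=0}^ME_i\Big)\Big(\bigotimes_{i=1}^MK_i\Big),
$$

where $K_i$ acts on $B_i$ and $E_i$ on $W_i$. For a shallow circuit, $K_i$ collects the gates whose entire past lies in $B_i$, and $E_i$ collects the remaining gates near the $i$th cut. Rescale every brick so that it fixes the vacuum. An operator on a union of blocks spreads by only one cell on each side, so Lemma 6 holds for such unions.

Let $E_i^L$ be the isometry obtained from $E_i$ by feeding vacuum into its right cell. Define $E_i^R$ in the same way with vacuum in the left cell. Then

$$
\begin{aligned}
J_{B_i}&=(E_{i-1}^R\otimes E_i^L)\,K_i,\\
J_{B_i\cup B_{i+1}}&=(E_{i-1}^R\otimes E_i\otimes E_{i+1}^L)(K_i\otimes K_{i+1}),
\end{aligned}
$$

where factors on empty sets equal one.

Let primes refer to a second brickwork $V'$. Assume for now that the operators $J_X^\dagger J'_X$ for all these intervals are invertible. Each $\gamma(J_X^\dagger J'_X)$ then splits into one factor for each full or partial brick, and

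$$
\frac{\prod_{i=0}^M\gamma\big(J_{B_i\cup B_{i+1}}^\dagger J'_{B_i\cup B_{i+1}}\big)}{\prod_{i=1}^M\gamma\big(J_{B_i}^\dagger J'_{B_i}\big)}
=\prod_{i=1}^M\gamma(K_i^\dagger K_i')\prod_{i=0}^M\gamma(E_i^\dagger E_i')
=\overline{\gamma(V)}\,\gamma(V').\tag{C3}
$$

Indeed, the partial bricks $E_0^R,\dots,E_{M-1}^R$ and $E_1^L,\dots,E_M^L$ each occur once in the numerator and once in the denominator. Each $K_i$ occurs twice in the numerator and once in the denominator. Each full $E_i$ occurs once, in the numerator.

### 3. The scheme

Prepare the antisymmetric state of the whole $m$-excitation sector of $X$ across $\binom{|X|}m$ registers, and query each register. Call the result $\omega_m(X)$. Its overlap with the corresponding state for $V'$ is $\det[(J_X^\dagger J'_X)_m]$.

Give $\omega_m(X)$ the signed multiplicity $c_m(|X|)$ for each interval $X$ in the numerator of Eq. (C3), and $-c_m(|X|)$ for each interval in the denominator. Let $\Psi_1(V)$ be the tensor product of the states with positive multiplicity. Let $\Psi_0(V)$ be that of the states with negative multiplicity. Each state is repeated according to the absolute value of its multiplicity, and both products are padded with vacuum to lie in the same space. Clearing denominators in Eq. (C3) gives

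$$
\langle\Psi_1(V)|\Psi_1(V')\rangle=\overline{\gamma(V)}\,\gamma(V')\ \langle\Psi_0(V)|\Psi_0(V')\rangle .\tag{C4}
$$

The bricks range over a connected product of unitary groups. The determinants of $J_X^\dagger J_X'$ are real-analytic in the bricks, and equal one when the primed and unprimed bricks agree. Invertibility therefore holds on a dense set. By continuity, Eq. (C4) holds for all pairs of brickworks.

The families $\{\Psi_1(V)\}$ and $\{\gamma(V)\Psi_0(V)\}$ thus have the same inner products. Consequently, one unitary $\mathcal T$, independent of $V$, satisfies

$$
\mathcal T\,\Psi_1(V)=\gamma(V)\,\Psi_0(V)\qquad\text{for every brickwork }V .
$$

Prepare the input for $\Psi_0$ or $\Psi_1$ according to the probe, query all registers, and apply $\mathcal T$ in branch $|1\rangle$. This imprints $\arg\gamma(V)$. We make no claim about the gate count of $\mathcal T$.

An interval with $\nu\le4b$ qubits requires at most

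$$
\sum_m|c_m(\nu)|\binom\nu m=\sum_m\binom{\nu-m}{j-m}\binom\nu m=2^j\binom\nu j
$$

registers. By Lemma 6, the double intervals can share three groups of registers, and the single blocks can share two. Hence $5\cdot2^j\binom{4b}j=O(b^j)$ parallel queries suffice.

### 4. The lower bound

Let $V$ act on one cell with $b\ge k$ qubits, and put $j=\lfloor k/2\rfloor$. Idle qubits do not change $L$, so we may evaluate Eq. (C1) on this cell.

The phase $\theta_j$ enters the residue at $p=0$ with coefficient $\pm1$. It does not enter the residue at $p=1$, because $b-j\ge\lceil k/2\rceil$. For the appropriate sign, the brickwork $V=\exp[\pm i\epsilon\,\Pi_j/\binom bj]$ therefore has $\Delta_k=\epsilon$ and $\|V-I\|\le\epsilon/\binom bj$. Equation (17) gives $N\ge\binom bj/(3\epsilon)$. ∎
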